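\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf A short proof of Nourdin's change of variable formula\\
for the 2D fractional Brownian motion}\\[2mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

{\small\noindent
{\bf Abstract:} We give a short, self-contained proof of Nourdin's change of variable
formula for the 2D fractional Brownian motion of index $H\geq 1/4$. It includes the Wiener
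integral that appears at $H=1/4$, as well as the divergence for $H<1/4$. The argument
conditions on one coordinate and uses a single Gaussian inequality. It applies to every
function of class $\mathscr{C}^4$, with no integrability assumption.}

\section{Introduction and main result}

Let $B=(X,Y)$, where $X$ and $Y$ are independent fractional Brownian motions with the same
Hurst index $H\in(0,1)$. By the work of Coutin and Qian \cite{CQ}, Lyons' rough paths
\cite{Ly} provide a calculus for $B$ when $H>1/4$. Nourdin \cite{N} found what becomes of
the chain rule at $H=1/4$: it holds in law, with a correction driven by a new Brownian
motion. The aim of this note is to show that his theorem needs very little machinery.

Throughout, $W$ is a standard real Brownian motion independent of $B$. A sequence $(F_n)$
of $\sigma\{B\}$-measurable random variables converges {\sl stably} to $F$ when
$(Z,F_n)\to(Z,F)$ in law for each bounded $\sigma\{B\}$-measurable $Z$. We fix $t>0$ and
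write
\[
N=\lfloor nt\rfloor,\qquad t_k=k/n,\qquad \Delta X_k=X_{t_{k+1}}-X_{t_k},\qquad
\Delta Y_k=Y_{t_{k+1}}-Y_{t_k}.
\]
Unless otherwise indicated, sums over $k$ or $l$ run from $0$ to $N-1$.

\begin{defi}[\cite{N}]\label{def}
For $f\in\mathscr{C}^1(\R^2)$, put
\[
I_n(t)=\sum_k\frac{\partial_1f(X_{t_k},Y_{t_k})+\partial_1f(X_{t_{k+1}},Y_{t_k})}{2}\,\Delta X_k
+\sum_k\frac{\partial_2f(X_{t_k},Y_{t_k})+\partial_2f(X_{t_k},Y_{t_{k+1}})}{2}\,\Delta Y_k.
\]
A limit of $I_n(t)$ in probability is written $\int_0^t\nabla f(B_s)\cdot dB_s$. When there
is no such limit, a stable limit is written $\int_0^t\nabla f(B_s)\cdot d^\star B_s$.
\end{defi}

\begin{thm}\label{main}
Let $f\in\mathscr{C}^4(\R^2)$ and $t>0$.
\begin{enumerate}
\item For $H>1/4$, the sums $I_n(t)$ converge in probability, and
\[
f(B_t)=f(0)+\int_0^t\nabla f(B_s)\cdot dB_s.
\]
\item For $H=1/4$,
\begin{equation}\label{limit}
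I_n(t)\ \overset{\rm stably}{\longrightarrow}\
f(B_t)-f(0)-\frac{\sigma_{1/4}}{\sqrt2}\int_0^t\partial_{12}f(B_s)\,dW_s,
\end{equation}
where $\sigma_{1/4}^2=\frac12\sum_{j\in\Z}\big(\sqrt{|j+1|}+\sqrt{|j-1|}-2\sqrt{|j|}\big)^2$.
The sums converge in probability if and only if $\partial_{12}f\equiv0$. In every other
case, only the starred integral exists, and
\[
f(B_t)\overset{\rm Law}{=}f(0)+\int_0^t\nabla f(B_s)\cdot d^\star B_s
+\frac{\sigma_{1/4}}{\sqrt2}\int_0^t\partial_{12}f(B_s)\,dW_s.
\]
\item For $H<1/4$ and $f(x,y)=xy$, we have $|I_n(t)|\to\infty$ in probability. Neither
integral exists, so Definition \ref{def} yields no change of variable formula for $X_tY_t$.
\end{enumerate}
\end{thm}

\begin{rem}
{\rm
\begin{enumerate}
\item This is Theorem 1.2 of \cite{N}, where $f$ is assumed to be $\mathscr{C}^8$ with
moment bounds on its derivatives along $B$. The exception $\partial_{12}f\equiv0$ is
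implicit there. The integral of the third point is denoted there by
$\int_0^tB_s\cdot d^\star B_s$, and the function meant is $f(x,y)=xy$.

\item The proof in \cite{N} expands $f$ at the left endpoint of each step and finds the
limits of ten weighted sums. Eight of these limits contain Lebesgue integrals, which cancel
in the end. The Brownian term is obtained from a two-dimensional extension of the theorem
of Nourdin and R\'eveillac \cite{NR} on weighted quadratic variations.

Here we expand at the midpoint, in one variable at a time. No Lebesgue integral appears,
and only two kinds of sums remain. Since $Y$ is independent of $X$, the factor $\Delta Y_k$
can be treated as part of the weight multiplying $\Delta X_k$. Both kinds of sums are then
controlled by one first-order estimate, Lemma \ref{key}. The Brownian motion $W$ arises
because $\sum_k\Delta X_k\Delta Y_k$ is exactly Gaussian given $Y$. We use no multiple
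integrals, no higher Malliavin derivatives, and no previous limit theorem for Gaussian
functionals.

\item Several of the ingredients come from earlier work. Midpoint expansions are used by
Gradinaru, Nourdin, Russo and Vallois \cite{GNRV}. Freezing weights on large blocks is the
method of \cite{CNW,NNT}. The closest argument we know is that of Binotto, Nourdin and
Nualart \cite{BNN}, who combine these two devices in dimension one, with Hermite expansions
and repeated integration by parts; the bounds of Lemma \ref{cov} are found there too.
Nourdin and Nualart \cite{NN} treat weighted variations as multiple Skorohod integrals.
Conditioning on one coordinate is a classical way of studying L\'evy areas. What this note
adds is the reduction of the whole theorem to Lemma \ref{key} and Proposition \ref{clt}.

\item Liu and Tindel \cite{LT} give a general principle for passing from unweighted to
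weighted sums. It rests on a discrete sewing lemma and on estimates for each level of a
rough path, none of which is needed here. For other appearances of an independent Brownian
motion when $H\leq1/4$, see Unterberger \cite{U} and Hairer \cite{Ha}.
\end{enumerate}
}
\end{rem}

Section 2 recalls the Gaussian inequality. Section 3 derives the estimates and the central
limit theorem that we need, and Section 4 proves Theorem \ref{main}.

\section{Preliminaries and notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The letter $C$ stands for constants
that do not depend on $k$, on $n$, or on the number $m$ of blocks introduced below.

Let $\HH$ be the Hilbert space generated by the functions $\e_s={\bf 1}_{[0,s]}$, $s\geq0$,
with
\[
\langle\e_s,\e_r\rangle=E[X_sX_r]=\tfrac12\big(s^{2H}+r^{2H}-|s-r|^{2H}\big),
\]
and let $h\mapsto X(h)$ be the linear isometry sending $\e_s$ to $X_s$. We set
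\[
\delta_k=\e_{t_{k+1}}-\e_{t_k},\qquad \bar\e_k=\tfrac12(\e_{t_k}+\e_{t_{k+1}}),\qquad
\bar X_k=X(\bar\e_k)=\tfrac12(X_{t_k}+X_{t_{k+1}}).
\]
Then $\|\delta_k\|_\HH=n^{-H}$ and $\|\bar\e_k\|_\HH\leq t^H$ for $k<N$, and
\[
\langle\delta_k,\delta_l\rangle=n^{-2H}\rho(k-l),\qquad\mbox{where}\quad
\rho(j)=\tfrac12\big(|j+1|^{2H}+|j-1|^{2H}-2|j|^{2H}\big).
\]

Call a random variable {\sl regular} if it has the form
$F=\phi(X_{r_1},\ldots,X_{r_p},Y_{r_1},\ldots,Y_{r_p})$, where $\phi$ is $\mathscr{C}^1$ and
$\phi$, $\nabla\phi$ have polynomial growth. We differentiate {\sl with respect to $X$ only}:
\[
DF=\sum_{i=1}^p\partial_i\phi(X_{r_1},\ldots,X_{r_p},Y_{r_1},\ldots,Y_{r_p})\,\e_{r_i},
\qquad \|F\|_{1,2}^2=E\big[F^2+\|DF\|_\HH^2\big].
\]
For regular $F_0,\ldots,F_{N-1}$, one has
\begin{equation}\label{div}
E\Big[\Big(\sum_k\big(F_k\,\Delta X_k-\langle DF_k,\delta_k\rangle\big)\Big)^2\Big]
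\leq\sum_{k,l}\langle\delta_k,\delta_l\rangle\,E\big[F_kF_l+\langle DF_k,DF_l\rangle\big].
\end{equation}
This is the classical $L^2$ bound for the divergence of $u=\sum_kF_k\delta_k$
\cite[Proposition 1.3.1]{Nu}. We recall its proof. Fix the path of $Y$, and choose an
orthonormal basis of the span of the finitely many $\e_r$ involved. Then $u=(u_i)$ is a
vector field on $\R^d$ equipped with the standard Gaussian measure. The sum on the left of
\eqref{div} is $\sum_i\partial_i^*u_i$, where $\partial_i^*=x_i-\partial_i$ is the adjoint
of $\partial_i$. From $\partial_i\partial_j^*=\partial_j^*\partial_i+{\bf 1}_{i=j}$ we get
\[
E\Big[\Big(\sum_i\partial_i^*u_i\Big)^2\Big]
=E|u|^2+\sum_{i,j}E[\partial_ju_i\,\partial_iu_j]
\leq E|u|^2+\sum_{i,j}E\big[(\partial_iu_j)^2\big],
\]
first for smooth $u$ and then by mollification. Averaging over $Y$ gives \eqref{div}.

Finally, $F_n\to F$ stably if and only if $E[Ze^{i\lambda F_n}]\to E[Ze^{i\lambda F}]$ for
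all $\lambda\in\R$ and all bounded complex $\sigma\{B\}$-measurable $Z$. By density in
$L^1$, it is enough to test bounded continuous functions $Z$ of finitely many values of $B$.

\section{Some technical results}

In this section, $H\leq1/2$.

\begin{lemma}\label{cov}
The following bounds hold, the second one for every $s\geq0$:
\[
{\rm(i)}\ \sum_{j\in\Z}|\rho(j)|\leq2,\qquad
{\rm(ii)}\ \sum_k|\langle\e_s,\delta_k\rangle|\leq2(s\vee t)^{2H},\qquad
{\rm(iii)}\ \sum_k|\langle\bar\e_k,\delta_k\rangle|\leq t^{2H}.
\]
\end{lemma}
{\bf Proof}. (i) We have $\rho(0)=1$, and $\rho(j)\leq0$ for $j\neq0$ by concavity. Moreover
$\sum_{|j|\leq p}\rho(j)=(p+1)^{2H}-p^{2H}\geq0$ for each $p$.
(ii) The sum is at most the total variation on $[0,t]$ of
$r\mapsto\frac12(r^{2H}-|s-r|^{2H})$.
(iii) The terms
$\langle\bar\e_k,\delta_k\rangle=\frac12E[X_{t_{k+1}}^2-X_{t_k}^2]=\frac12(t_{k+1}^{2H}-t_k^{2H})$
are positive and telescope.\fin

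Every weighted sum below is handled by the next estimate.

\begin{lemma}\label{key}
For regular $F_0,\ldots,F_{N-1}$,
\[
\Big\|\sum_k\big(F_k\,\Delta X_k-\langle DF_k,\delta_k\rangle\big)\Big\|_2
\leq\sqrt{2t}\;n^{1/2-H}\max_k\|F_k\|_{1,2}.
\]
\end{lemma}
{\bf Proof}. Apply the Cauchy--Schwarz inequality to each expectation on the right of
\eqref{div}, and use $\sum_{k,l}|\langle\delta_k,\delta_l\rangle|\leq2t\,n^{1-2H}$, which
follows from Lemma \ref{cov}(i).\fin

Its first application is to cubic sums.

\begin{lemma}\label{cube}
Let $\psi\in\mathscr{C}^1(\R^2)$ have compact support, and let $e\in\{0,1\}$. Then
\[
\Big\|\sum_k\psi(\bar X_k,Y_{t_{k+e}})\,(\Delta X_k)^3\Big\|_2\leq Cn^{1/2-3H}.
\]
\end{lemma}
{\bf Proof}. Put $P_k=(\bar X_k,Y_{t_{k+e}})$ and
$F_k=\psi(P_k)\big((\Delta X_k)^2+2n^{-2H}\big)$. Then
\[
DF_k=\partial_1\psi(P_k)\big((\Delta X_k)^2+2n^{-2H}\big)\,\bar\e_k+2\psi(P_k)\,\Delta X_k\,\delta_k,
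\]
so that $\|F_k\|_{1,2}\leq Cn^{-2H}$. Since $\|\delta_k\|_\HH^2=n^{-2H}$, we have
\[
\psi(P_k)(\Delta X_k)^3=\big(F_k\,\Delta X_k-\langle DF_k,\delta_k\rangle\big)
+\partial_1\psi(P_k)\big((\Delta X_k)^2+2n^{-2H}\big)\langle\bar\e_k,\delta_k\rangle.
\]
Sum over $k$. The first terms contribute at most $Cn^{1/2-3H}$ in $L^2$, by Lemma \ref{key}.
The second ones contribute at most $Cn^{-2H}\leq Cn^{1/2-3H}$, by Lemma \ref{cov}(iii).\fin

The second application is to the sum that carries the correction,
\begin{equation}\label{Jn}
J_n=\sum_k\big(\partial_1f(\bar X_k,Y_{t_{k+1}})-\partial_1f(\bar X_k,Y_{t_k})\big)\,\Delta X_k.
\end{equation}
Write $g=\partial_{12}f$. Given $m\geq1$, we let $s_j=jt/m$ and compare $J_n$ with
\[
J_{n,m}=\sum_{j=0}^{m-1}g(B_{s_j})\big(Q_n(s_{j+1})-Q_n(s_j)\big),\qquad\mbox{where}\quad
Q_n(s)=\sum_{k=0}^{\lfloor ns\rfloor-1}\Delta X_k\,\Delta Y_k.
\]

\begin{lemma}\label{freeze}
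Let $f\in\mathscr{C}^4(\R^2)$ have compact support. For $1\leq m\leq n$,
\[
\|J_n-J_{n,m}\|_2\leq C\big(n^{1/2-2H}m^{-H}+m\,n^{-H}\big).
\]
\end{lemma}
{\bf Proof}. Let $s(k)=s_j$ when $t_{k+1}\in(s_j,s_{j+1}]$, and let
$P_k^\theta=(\bar X_k,Y_{t_k}+\theta\Delta Y_k)$ for $\theta\in[0,1]$. Then
$J_n-J_{n,m}=\sum_kF_k\,\Delta X_k$, where
\begin{align*}
F_k&=\Delta Y_k\int_0^1\big(g(P_k^\theta)-g(B_{s(k)})\big)\,d\theta,\\
DF_k&=\Delta Y_k\int_0^1\big(\partial_1g(P_k^\theta)\,\bar\e_k
-\partial_1g(B_{s(k)})\,\e_{s(k)}\big)\,d\theta.
\end{align*}
Both $t_k$ and $t_{k+1}$ lie within $(t+1)/m$ of $s(k)$. Hence
$\|P_k^\theta-B_{s(k)}\|_4$ and $\|\bar\e_k-\e_{s(k)}\|_\HH$ are at most $Cm^{-H}$,
uniformly in $\theta$. The functions $g$ and $\partial_1g$ are bounded and Lipschitz, and
$\|\Delta Y_k\|_4\leq Cn^{-H}$. By H\"older's inequality,
\[
\|F_k\|_{1,2}\leq Cn^{-H}m^{-H}.
\]
Next, parts (ii) and (iii) of Lemma \ref{cov} give
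\[
\sum_k\|\langle DF_k,\delta_k\rangle\|_2\leq Cn^{-H}\sum_k
\Big(|\langle\bar\e_k,\delta_k\rangle|+\sum_{j=0}^{m-1}|\langle\e_{s_j},\delta_k\rangle|\Big)
\leq Cm\,n^{-H}.
\]
Lemma \ref{key} now yields the claim.\fin

It remains to find the limit of the unweighted sums $Q_n$. In \cite{N}, it is deduced from
the theorems of Breuer--Major \cite{BM} and Peccati--Tudor \cite{PT}. Conditioning gives it
directly. Put
\[
\kappa^2=\sum_{j\in\Z}\rho(j)^2\in[1,2],\qquad\mbox{so that }\
\kappa=\sigma_{1/4}/\sqrt2\ \mbox{ when }H=1/4.
\]

\begin{prop}\label{clt}
If $H<1/2$, the finite-dimensional distributions of $\big(B,\,n^{2H-1/2}Q_n|_{[0,t]}\big)$
converge to those of $\big(B,\,\kappa W|_{[0,t]}\big)$.
\end{prop}
{\bf Proof}. Let $U$ and $V$ be finite linear combinations of values of $X$ and of $Y$,
respectively. Let $r_1,\ldots,r_p\in[0,t]$ and $\lambda_1,\ldots,\lambda_p\in\R$. Set
$w=\sum_i\lambda_i{\bf 1}_{(0,r_i]}$, $w_k=w(t_{k+1})$ for $k\in\Z$, and
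$\eta_k=n^H\Delta Y_k$. Then
\[
S_n:=n^{2H-1/2}\sum_i\lambda_iQ_n(r_i)=n^{H-1/2}\sum_kw_k\,\eta_k\,\Delta X_k.
\]
Given $Y$, the variable $U+S_n$ is centered Gaussian with variance $E[U^2]+A_n+2A_n'$, where
\[
A_n=\frac1n\sum_{k,l}w_kw_l\,\rho(k-l)\,\eta_k\eta_l,\qquad
A_n'=n^{H-1/2}\sum_kw_k\,\eta_k\,E[U\Delta X_k].
\]
Lemma \ref{cov}(ii) shows that $E|A_n'|\leq Cn^{H-1/2}\to0$. By dominated convergence,
\[
E[A_n]=\sum_{j\in\Z}\rho(j)^2\;\frac1n\sum_kw_kw_{k+j}\longrightarrow\kappa^2\int_0^tw(s)^2ds.
\]
Since ${\rm Cov}(\eta_k\eta_l,\eta_{k'}\eta_{l'})=\rho(k-k')\rho(l-l')+\rho(k-l')\rho(l-k')$,
Lemma \ref{cov}(i) gives
\[
{\rm Var}(A_n)\leq\frac C{n^2}\sum_{k,l,k',l'=0}^{N-1}
\big|\rho(k-l)\rho(l-l')\rho(l'-k')\rho(k'-k)\big|\leq\frac Cn.
\]
The conditional variance is nonnegative, and we have shown that it converges in probability
to a constant. By bounded convergence,
\[
E\big[e^{i(U+V+S_n)}\big]=E\big[e^{iV}e^{-\frac12(E[U^2]+A_n+2A_n')}\big]\longrightarrow
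E[e^{iV}]\,E[e^{iU}]\,e^{-\frac12\kappa^2\int_0^tw(s)^2ds}.
\]
The limit equals $E\exp\big(i(U+V+\kappa\sum_i\lambda_iW_{r_i})\big)$, as required.\fin

\section{Proof of Theorem \ref{main}}

{\bf Proof of the third point} (case $H<1/4$). For $f(x,y)=xy$,
\[
I_n(t)=\sum_k\big(Y_{t_k}\Delta X_k+X_{t_k}\Delta Y_k\big)=X_{t_N}Y_{t_N}-Q_n(t).
\]
As $n^{2H-1/2}\to0$, Proposition \ref{clt} shows that $n^{2H-1/2}I_n(t)$ converges in law to
the nondegenerate Gaussian variable $-\kappa W_t$. Hence $|I_n(t)|\to\infty$ in probability.

\medskip\noindent
{\bf Reduction to $J_n$} (case $H\geq1/4$). Put $\Gamma=\int_0^tg(B_s)^2ds$, where still
$g=\partial_{12}f$. Given $B$, the integral $\int_0^tg(B_s)dW_s$ is centered Gaussian with
variance $\Gamma$. So \eqref{limit} means that
\begin{equation}\label{goal}
E\big[Ze^{i\lambda I_n(t)}\big]\longrightarrow
E\big[Ze^{i\lambda(f(B_t)-f(0))-\frac12\lambda^2\kappa^2\Gamma}\big]
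\end{equation}
for all $\lambda\in\R$ and all bounded $\sigma\{B\}$-measurable $Z$.

Multiply $f$ by a smooth cutoff equal to $1$ near $[-K,K]^2$. This changes none of $I_n(t)$,
$f(B_t)-f(0)$ and $\Gamma$ on the event that $B$ stays in $[-K,K]^2$ up to time $t$. The
probability of that event tends to $1$ as $K\to\infty$. To prove \eqref{goal} or the first
point, we may therefore assume that $f$ has compact support.

Let $\omega$ be a bounded modulus of continuity for the fourth derivatives of $f$, and let
$\varphi$ be $f$ with one variable fixed. With $u=b-a$ and $\bar x=(a+b)/2$, Taylor's
formula at $\bar x$ gives
\begin{align*}
\varphi(b)-\varphi(a)&=\varphi'(\bar x)\,u+\tfrac1{24}\varphi'''(\bar x)\,u^3+O\big(u^4\omega(|u|)\big),\\
\tfrac12\big(\varphi'(a)+\varphi'(b)\big)\,u&=\varphi'(\bar x)\,u+\tfrac18\varphi'''(\bar x)\,u^3+O\big(u^4\omega(|u|)\big).
\end{align*}
Let also $v=d-c$ and $\bar y=(c+d)/2$. Apply the first formula to $f(\cdot,d)$, the second
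to $f(\cdot,c)$, and both to $f(a,\cdot)$ between $c$ and $d$. We obtain, uniformly in
$a,b,c,d$,
\begin{align}
f(b,d)&-f(a,c)-\frac{\partial_1f(a,c)+\partial_1f(b,c)}2\,u
-\frac{\partial_2f(a,c)+\partial_2f(a,d)}2\,v\notag\\
&=\big(\partial_1f(\bar x,d)-\partial_1f(\bar x,c)\big)\,u\notag\\
&\quad+\tfrac1{24}\partial_{111}f(\bar x,d)\,u^3-\tfrac18\partial_{111}f(\bar x,c)\,u^3
-\tfrac1{12}\partial_{222}f(a,\bar y)\,v^3\notag\\
&\quad+O\big(u^4\omega(|u|)+v^4\omega(|v|)\big).\label{taylor}
\end{align}
Take $(a,c)=B_{t_k}$ and $(b,d)=B_{t_{k+1}}$, and sum over $k$. The left side becomes
$f(B_{t_N})-f(0)-I_n(t)$, and the first term on the right becomes $J_n$. The sum of the
remainders has $L^1$ norm at most
\[
Cn^{1-4H}E\big[X_1^4\,\omega(n^{-H}|X_1|)\big],
\]
which tends to $0$ since $H\geq1/4$. If $H\leq1/2$, the three cubic sums tend to $0$ in
$L^2$ by Lemma \ref{cube}, with $X$ and $Y$ exchanged for the last one. As $B_{t_N}\to B_t$,
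we conclude that
\begin{equation}\label{reduc}
f(B_t)-f(0)-I_n(t)-J_n\longrightarrow0\quad\mbox{in probability, for }1/4\leq H\leq1/2.
\end{equation}

\medskip\noindent
{\bf Proof of the second point} (case $H=1/4$). Let $Z$ be a bounded continuous function of
finitely many values of $B$. For fixed $m$, Proposition \ref{clt} gives, as $n\to\infty$,
\[
E\big[Ze^{i\lambda J_{n,m}}\big]\longrightarrow
E\Big[Ze^{i\lambda\kappa\sum_jg(B_{s_j})(W_{s_{j+1}}-W_{s_j})}\Big]
=E\big[Ze^{-\frac12\lambda^2\kappa^2\Gamma_m}\big],
\]
where $\Gamma_m=\frac tm\sum_{j=0}^{m-1}g(B_{s_j})^2$. By Lemma \ref{freeze},
\[
\limsup_{n\to\infty}\big|E\big[Ze^{i\lambda J_n}\big]-E\big[Ze^{i\lambda J_{n,m}}\big]\big|
\leq C|\lambda|\,\|Z\|_\infty\,m^{-1/4}.
\]
The Riemann sums $\Gamma_m$ converge to $\Gamma$ almost surely. Letting $m\to\infty$, we get
\[
E\big[Ze^{i\lambda J_n}\big]\longrightarrow E\big[Ze^{-\frac12\lambda^2\kappa^2\Gamma}\big],
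\]
and this extends by density to every bounded $\sigma\{B\}$-measurable $Z$. Replace $\lambda$
by $-\lambda$ and $Z$ by $Ze^{i\lambda(f(B_t)-f(0))}$. Together with \eqref{reduc}, this
proves \eqref{goal}, and hence \eqref{limit}. Rearranging \eqref{limit} gives the change of
variable formula.

We now return to a general $f\in\mathscr{C}^4$ and decide when the convergence holds in
probability. Suppose that $I_n(t)\to I$ in probability, where $I$ may be taken
$\sigma\{B\}$-measurable. Then \eqref{goal} with $\lambda=1$ and $Z=e^{-iI}$ yields
$1\leq E[e^{-\kappa^2\Gamma/2}]$, so $\Gamma=0$ almost surely. Since $g$ is continuous and
$B_s$ has a positive density for $s>0$, this forces $g\equiv0$. Conversely, if $g\equiv0$,
then \eqref{goal} with $Z=e^{-i\lambda(f(B_t)-f(0))}$ shows that $I_n(t)-f(B_t)+f(0)$ tends
to $0$ in law, and thus in probability.

\medskip\noindent
{\bf Proof of the first point} (case $H>1/4$). Again $f$ has compact support. If
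$H\leq1/2$, take $m=1$ in Lemma \ref{freeze}. We have $J_{n,1}=g(0)Q_n(t)$ and
\[
E[Q_n(t)^2]=\sum_{k,l}\langle\delta_k,\delta_l\rangle^2\leq2t\,n^{1-4H}.
\]
Therefore $\|J_n\|_2\leq C(n^{1/2-2H}+n^{-H})\to0$, and \eqref{reduc} gives the result. If
$H>1/2$, the right side of \eqref{taylor} is $O(u^2+v^2+u^4+v^4)$, so that
$E|f(B_{t_N})-f(0)-I_n(t)|\leq Cn^{1-2H}\to0$.\fin

\end{document}
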